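\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\newcommand{\II}{\mathrm{II}}

\title[Normal curvature and category]{Gap theorems on the normal curvature and the category of closed submanifolds in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold immersed in a Euclidean unit ball with normal curvatures at most $\kappa<\sqrt2$ has Lusternik--Schnirelmann category bounded in terms of $\kappa$ alone, whatever its dimension and codimension. The constant $\sqrt2$ is optimal. It follows that the Veronese embeddings of $\mathbb{RP}^k$, $\mathbb{CP}^k$ and $\mathbb{HP}^k$ minimize the normal curvature asymptotically as $k\to\infty$. For each $k\ge2$ we also prove that they are the only minimizers among immersions of category at least $k$ with no narrow bottleneck. In particular, they are strict local minimizers.
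\end{abstract}

\maketitle

\section{Introduction}

Let $X:M^n\to\mathbb{B}^N$, $n\ge2$, be a smooth immersion of a closed connected manifold into the closed unit ball of $\mathbb{R}^N$. We give $M$ the induced metric, with distance $d$. The \emph{normal curvature} of $X$ is
\[
\kappa(X)=\max_{|v|=1}|\II(v,v)|,
\]
where $\II$ is the second fundamental form. Gromov \cite{G1,G2} proposed to study
\[
\mathcal{C}(M)=\inf\kappa(X),
\]
the infimum being taken over all $N$ and all $X$. The maximum principle gives $\mathcal{C}(M)\ge1$, and Gromov showed that $\mathcal{C}(M)<\sqrt3$ for every $M$. He also found tori with $\kappa=\sqrt{3n/(n+2)}$, and Petrunin \cite{P1} proved that they are optimal.

Less is known about the topology of $M$ when $\mathcal C(M)$ lies well below $\sqrt3$. Petrunin \cite{P2} proved that $\kappa(X)<\sqrt{4/3}$ forces $M$ to be homeomorphic to a sphere. Chodosh and Li \cite{CL} improved this to a diffeomorphism. They also showed that $\kappa(X)<\sqrt{3/2}$ gives a conformal metric of positive sectional curvature, and that $\mathcal{C}(S^m\times S^1)=\sqrt{3/2}$.

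The model examples in this range are the Veronese embeddings of $\mathbb{FP}^k$, where $\mathbb{F}=\mathbb{R},\mathbb{C},\mathbb{H}$, and of $\mathbb{OP}^2$ when $k=2$. Their normal curvature is
\[
\kappa_k=\sqrt{\frac{2k}{k+1}} .
\]
Petrunin \cite{P2} asked whether they are optimal, and proved that they are when $k=2$. Chow and Wan settled the case of $\mathbb{RP}^3$ by a systolic inequality for the scalar curvature \cite{CW2}. In \cite{CW1} they proved the sharp bound for immersions which carry a harmonic structure form of complex or quaternionic type.

The index $k$ is the Lusternik--Schnirelmann category of $\mathbb{FP}^k$. Recall that $\cat M$ is the least $k$ such that $M$ is covered by $k+1$ open sets, each contractible in $M$. It is at least the cup length of $M$ with any coefficients \cite{CLOT}. Since $\kappa_k$ increases to $\sqrt2$, Petrunin's question leads to the following one.

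\begin{problem}
\textit{For which $\kappa$ does the condition $\kappa(X)\le\kappa$ bound $\cat M$ independently of the dimension and the codimension?}
\end{problem}

The results above give such a bound for $\kappa\le\sqrt{4/3}$. The Veronese embeddings show that there is none for $\kappa\ge\sqrt2$. Our first theorem closes the interval between these values.

\begin{thm}\label{main}
Let $X:M^n\to\mathbb{B}^N$ be an immersion of a closed connected manifold with $\kappa(X)<\sqrt2$, and put $\delta=2-\kappa(X)^2$. Then
\begin{equation}\label{catbound}
\cat M\le\exp\Big(6\,\delta^{-3/2}\log\frac9\delta\Big).
\end{equation}
Thus the answer to the Problem is: exactly for $\kappa<\sqrt2$.
\end{thm}

\begin{cor}\label{asymp}
There is an absolute constant $C$ such that every closed connected manifold $M$ with $\cat M\ge k\ge16$ satisfies
\[
\mathcal{C}(M)^2\ge2-C\Big(\frac{\log\log k}{\log k}\Big)^{2/3}.
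\]
In particular,
\[
\lim_{k\to\infty}\mathcal{C}(\mathbb{RP}^k)=\lim_{k\to\infty}\mathcal{C}(\mathbb{CP}^k)=\lim_{k\to\infty}\mathcal{C}(\mathbb{HP}^k)=\sqrt2 .
\]
\end{cor}

\begin{rem}
The corollary applies to every product of $k$ spheres, and to Grassmannians and compact Lie groups of large category. The lower bounds of \cite{P1,CL} come from obstructions to positive curvature. They cannot see the size of $\mathbb{HP}^k$, which has positive sectional curvature for every $k$.
\end{rem}

The second theorem gives the sharp constant for each $k$, under one further assumption.

\begin{thm}\label{gap}
Let $k\ge2$, and let $X:M^n\to\mathbb{B}^N$ be an immersion of a closed connected manifold with $\cat M\ge k$ and $\kappa(X)\le\kappa_k$. Assume that
\begin{equation}\label{neck}
|X(x)-X(y)|^2\ge2+\frac1k\qquad\text{whenever}\quad d(x,y)>\frac{\pi}{\kappa_k}.
\end{equation}
Then $X$ is congruent to the Veronese embedding of $\mathbb{RP}^k$, $\mathbb{CP}^k$, $\mathbb{HP}^k$ or, when $k=2$, $\mathbb{OP}^2$. In particular, $\kappa(X)=\kappa_k$.
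\end{thm}

The Veronese embeddings have intrinsic diameter $\pi/\kappa_k$, and points at this distance have $|X(x)-X(y)|^2=2+2/k$. So \eqref{neck} leaves a definite amount of room around them.

\begin{cor}\label{cases}
Put $\varepsilon_k=\sqrt{2/(k+1)}$. In Theorem \ref{gap}, the assumption \eqref{neck} may be replaced by any one of the following:
\begin{enumerate}
\item[(a)] $\diam(M,d)\le(\pi+\varepsilon_k)/\kappa_k$;
\item[(b)] $X$ is an embedding whose image has reach (normal injectivity radius) at least $\frac12\sqrt{2+1/k}$;
\item[(c)] the sectional curvature of $M$ is at least $\frac14\kappa_k^2\,(1+\varepsilon_k/\pi)^{-2}$.
\end{enumerate}
\end{cor}

\begin{rem}
Condition (a) holds in a $C^1$-neighborhood of each Veronese embedding. Hence these embeddings are strict local minimizers of $\kappa$ in the $C^1$ topology, up to congruence and reparametrization. In contrast with \cite{CW1}, no structure form is assumed.

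An embedding of reach $\tau$ has $\kappa\le1/\tau$. So (b) also solves the corresponding problem for the reach completely: a closed connected submanifold of $\mathbb{B}^N$ of category at least $k\ge2$ has reach at most $\sqrt{(k+1)/(2k)}$, with equality only for the Veronese submanifolds of category $k$.
\end{rem}

\begin{rem}
We do not settle Petrunin's question in full. For a fixed $k$, our results leave open the existence of an immersion of $\mathbb{HP}^k$ with $\kappa<\kappa_k$ which violates \eqref{neck}. We also do not expect the rate in \eqref{catbound} to be optimal. The Veronese embeddings suggest the bound $\cat M\le\kappa^2/(2-\kappa^2)$.
\end{rem}

Both theorems rest on the following intrinsic statement.

\begin{thm}\label{contact}
Let $M$ be a closed connected Riemannian manifold with $\inj M\ge\pi$ and $\cat M\ge k\ge1$. Let $y_0,y_1\in M$ satisfy $d(y_0,y_1)=\pi$. Then they extend to a sequence $y_0,y_1,\dots,y_l$, $l\ge k$, such that
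\begin{enumerate}
\item[(i)] $d(y_i,y_j)\ge\pi$ for all $i<j$;
\item[(ii)] $d(y_i,y_j)=\pi$ for at least $k(k+1)/2$ pairs $i<j$;
\item[(iii)] $d(y_i,y_l)=\pi$ for exactly $k$ indices $i<l$.
\end{enumerate}
\end{thm}

Our scheme resembles that of Zhao's gap theorem for closed self-shrinkers \cite{Z}. He proves a gradient estimate for $|X|^2$ and integrates it along geodesics. The result is that $|X|^2$ falls short of its maximum by an amount quadratic in the intrinsic distance. A diameter bound turns this into a global pinching, and a known rigidity theorem finishes the proof. We estimate the gradient of the squared Euclidean distance $f$ from a point of the submanifold. After scaling the normal curvature to one, the integrated estimate reads
\[
4-f\le(d-\pi)^2 .
\]
Here the gradient estimate is elementary, and is a form of Schur's bow lemma. It matters that the error is quadratic and that it holds on both sides of $d=\pi$.

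The diameter bound of \cite{Z} has no counterpart in our range. Indeed, the finite covers of the $S^m\times S^1$ in \cite{CL} have $\kappa=\sqrt{3/2}$ and arbitrarily large diameter. Theorem \ref{contact} takes its place, by producing many pairs of points at distance exactly $\pi$. The contradiction we then reach is that a large regular simplex does not fit in a small ball. Petrunin \cite{P2} used this for triangles, and observed that the Veronese radius is the circumradius of a regular simplex. The rule by which we choose the points is the maximum cardinality search of Tarjan and Yannakakis \cite{TY}.

Section \ref{prelim} contains the gradient estimate and some standard facts. We prove Theorem \ref{contact} in Section \ref{seccontact}, Theorem \ref{main} in Section \ref{secmain} and Theorem \ref{gap} in Section \ref{secgap}.

\section{Preliminaries}\label{prelim}

It is convenient to rescale. We call an immersion $X:M^n\to\mathbb{R}^N$ of a closed connected manifold \emph{normalized} if $|\II(v,v)|\le1$ for all unit vectors $v$. If $\gamma$ is a unit speed geodesic and $c=X\circ\gamma$, then $c''=\II(\gamma',\gamma')$. So for a normalized immersion
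\begin{equation}\label{curve}
|c'|=1,\qquad|c''|\le1 .
\end{equation}
An immersion into $\mathbb{B}^N$ with $\kappa(X)\le R$ becomes, after multiplication by $R$, a normalized immersion with $|X|\le R$.

\begin{lem}\label{grad}
Let $X$ be normalized, let $\gamma$ be a unit speed geodesic, and put $f(t)=|X(\gamma(t))-X(\gamma(0))|^2$. Then
\begin{equation}\label{gradest}
f'(t)\ge2\sin t\quad(0\le t\le\pi),\qquad f'(t)\ge-2(t-\pi)\quad(t\ge\pi).
\end{equation}
Consequently, for all $x,y\in M$,
\begin{equation}\label{quad}
4-|X(x)-X(y)|^2\le\big(d(x,y)-\pi\big)^2 .
\end{equation}
If $f(\pi)=4$, then $X\circ\gamma|_{[0,\pi]}$ is half of a round circle of radius one.
\end{lem}

\begin{proof}
By \eqref{curve}, $c'$ is a curve of speed at most one in the unit sphere. Hence
\begin{equation}\label{angle}
\langle c'(s),c'(t)\rangle\ge\cos\big(\min\{t-s,\pi\}\big),\qquad s\le t .
\end{equation}
Since
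\[
f'(t)=2\int_0^t\langle c'(s),c'(t)\rangle\,ds,
\]
we obtain \eqref{gradest}. Integrating, for $t\le\pi$ we get
\[
f(t)\ge2-2\cos t=4-4\sin^2\frac{\pi-t}{2}\ge4-(\pi-t)^2 .
\]
In particular $f(\pi)\ge4$, and so $f(t)\ge4-(t-\pi)^2$ for $t\ge\pi$ as well. Taking for $\gamma$ a minimizing geodesic from $x$ to $y$ gives \eqref{quad}.

If $f(\pi)=4$, then equality holds in \eqref{angle} for all $0\le s\le t\le\pi$. The vectors $c'(s)$ then have the same inner products as the vectors $(\cos s,\sin s)$. So $c'$ runs along half of a great circle at unit speed, and $c$ is half of a unit circle.
\end{proof}

\begin{lem}\label{injlem}
If $X$ is normalized, then $\inj M\ge\pi$.
\end{lem}

\begin{proof}
For orthonormal $v,w$, the Gauss equation gives
\[
K(v,w)=\langle\II(v,v),\II(w,w)\rangle-|\II(v,w)|^2\le1 .
\]
By Fenchel's theorem, a closed curve in $\mathbb{R}^N$ has total curvature at least $2\pi$. So by \eqref{curve} every closed geodesic has length at least $2\pi$. Klingenberg's lemma \cite{K} says that, when $K\le1$, the injectivity radius is at least the smaller of $\pi$ and half the length of a shortest closed geodesic.
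\end{proof}

Thus every open ball $B(y,\pi)\subset M$ is contractible, and every geodesic of length $\pi$ is minimizing.

The ambient ball enters only through the following inequality. If $Y_1,\dots,Y_s\in\mathbb{R}^N$ and $|Y_i|\le R$, then
\begin{equation}\label{ball}
\sum_{i<j}|Y_i-Y_j|^2=s\sum_i|Y_i|^2-\Big|\sum_iY_i\Big|^2\le s^2R^2 .
\end{equation}

The next lemma is standard (see \cite{CLOT}). We include the proof.

\begin{lem}\label{cover}
Let $M$ be a closed connected manifold covered by closed sets $C_0,\dots,C_m$. Suppose that each $C_j$ lies in a contractible open set $U_j$, and that no point lies in more than $k$ of the $C_j$. Then $\cat M\le k-1$.
\end{lem}

\begin{proof}
By compactness we can choose open sets $V_j$ with $C_j\subset V_j\subset U_j$ such that no point lies in more than $k$ of them. Let $\{\varphi_j\}$ be a partition of unity subordinate to $\{V_j\}$. For a nonempty set $I$ of indices, put
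\[
W_I=\{x:\ \varphi_i(x)>0\text{ and }\varphi_i(x)>\varphi_j(x)\text{ for all }i\in I,\ j\notin I\}.
\]
These sets are open, and $W_I\subset U_i$ for $i\in I$. A point $x$ lies in $W_I$ for $I=\{i:\varphi_i(x)>0\}$, and this $I$ has at most $k$ elements. If $I\ne J$ and $|I|=|J|$, then $W_I\cap W_J=\emptyset$. Since $M$ is connected, the disjoint union $\bigcup_{|I|=p}W_I$ is contractible in $M$. These $k$ unions, for $p=1,\dots,k$, cover $M$.
\end{proof}

Finally we recall the Veronese embeddings. For $\ell\in\mathbb{FP}^k$, let $P_\ell$ be the orthogonal projection of $\mathbb{F}^{k+1}$ onto $\ell$. The map
\[
\ell\longmapsto\sqrt{\frac{k+1}{k}}\Big(P_\ell-\frac{1}{k+1}\,\mathrm{Id}\Big)
\]
embeds $\mathbb{FP}^k$ in the unit sphere of the space of Hermitian matrices, with the norm $|A|^2=\operatorname{Re}\operatorname{tr}A^2$. It takes geodesics to circles of radius $1/\kappa_k$. The $k+1$ coordinate lines go to the vertices of a regular simplex inscribed in the unit sphere, so by \eqref{ball} the image lies in no smaller ball. The same holds for $\mathbb{OP}^2$ with $k=2$.

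We use the following theorem of Little \cite{L} and Sakamoto \cite{S}; see also \cite{P2}.

\begin{thm}\label{circles}
Let $X:M^n\to\mathbb{R}^N$, $n\ge2$, be an immersion of a closed connected manifold which takes every geodesic to a round circle of radius one. Then $X$ is a Riemannian covering of a round unit sphere or of a rescaled Veronese submanifold.
\end{thm}

\section{Proof of Theorem \ref{contact}}\label{seccontact}

We choose the points one at a time. Given $y_0,\dots,y_{j-1}$, put
\[
\Omega_j=\{x\in M:\ d(x,y_i)\ge\pi\text{ for all }i<j\},\qquad
c_j(x)=\#\{i<j:\ d(x,y_i)=\pi\}.
\]
If $\Omega_j\neq\emptyset$, let $y_j$ be a point of $\Omega_j$ at which $c_j$ is largest, and put $b_j=c_j(y_j)$. The given points $y_0,y_1$ obey this rule, with $b_0=0$ and $b_1=1$.

The chosen points are at mutual distance at least $\pi$. So the process stops at some $y_m$, and the open balls $B(y_j,\pi)$, $0\le j\le m$, cover $M$. Since $y_{j+1}\in\Omega_j$, we have
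\begin{equation}\label{step}
b_{j+1}=c_{j+1}(y_{j+1})\le c_j(y_{j+1})+1\le b_j+1 .
\end{equation}

\begin{lem}\label{reach}
There is an index $j$ with $b_j\ge k$.
\end{lem}

\begin{proof}
By compactness, the balls $B(y_j,r)$ still cover $M$ when $r<\pi$ is close to $\pi$. For such $r$, consider the closed sets
\[
C_j(r)=\{x:\ d(x,y_j)\le r\text{ and }d(x,y_i)\ge r\text{ for all }i<j\}.
\]
A point $x$ lies in $C_j(r)$ for the first $j$ with $d(x,y_j)<r$, so these sets cover $M$. Moreover, $C_j(r)$ lies in the contractible open ball $B(y_j,\pi)$. Since $\cat M\ge k$, Lemma \ref{cover} shows that some point $x_r$ lies in $k+1$ of the sets $C_j(r)$.

Choose a sequence $r\to\pi$ along which the indices of these sets are fixed, say $j_1<\dots<j_k<j$, and along which $x_r$ converges to a point $x$. From $x_r\in C_j(r)$ we get
\[
d(x,y_i)\ge\pi\qquad\text{for all }i<j .
\]
From $x_r\in C_{j_p}(r)$ we get
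\[
d(x,y_{j_p})\le\pi\qquad\text{for }p=1,\dots,k .
\]
Hence $x\in\Omega_j$ and $c_j(x)\ge k$. By the choice of $y_j$, we have $b_j\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Let $l$ be the first index with $b_l\ge k$. By \eqref{step} and $b_0=0$, we have $b_l=k$, and each of the values $0,1,\dots,k$ occurs among $b_0,\dots,b_l$. In particular $l\ge k$. Property (i) holds by construction, and (iii) is the equality $b_l=k$. The number of pairs $i<j\le l$ with $d(y_i,y_j)=\pi$ is
\[
b_0+b_1+\dots+b_l\ge0+1+\dots+k=\frac{k(k+1)}2 ,
\]
which is (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We multiply $X$ by $\kappa(X)$, so that it is normalized and
\[
|X|^2\le2-\delta .
\]
Since $\kappa(X)\ge1$, we have $0<\delta\le1$. Let $k=\cat M$.

By Lemma \ref{injlem} and parts (i) and (iii) of Theorem \ref{contact}, there are points $x,z_1,\dots,z_k$ with
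\[
d(x,z_i)=\pi,\qquad d(z_i,z_j)\ge\pi\quad(i\ne j).
\]
The $z_i$ may be close to each other in $\mathbb{R}^N$. We therefore slide them toward $x$, until many of the mutual distances are close to $\pi$ at the same time.

Let $\gamma_i:[0,\pi]\to M$ be a unit speed geodesic from $x$ to $z_i$. For $i\ne j$, the function
\[
d_{ij}(t)=d(\gamma_i(t),\gamma_j(t))
\]
is $2$-Lipschitz and satisfies $d_{ij}(\pi/2)\le\pi\le d_{ij}(\pi)$. Choose $t_{ij}=t_{ji}\in[\pi/2,\pi]$ with $d_{ij}(t_{ij})=\pi$. Put
\[
L=\Big\lceil\frac{\pi}{2\sqrt\delta}\Big\rceil,\qquad q=\Big\lfloor\frac4\delta\Big\rfloor .
\]
Then $2\le L<3/\sqrt\delta$ and $q\ge4$. Divide $[\pi/2,\pi]$ into $L$ equal intervals. Each has length at most $\sqrt\delta$. Color the pair $\{i,j\}$ by an interval which contains $t_{ij}$.

We claim that there is no set $I$ of $q$ indices all of whose pairs have the same color. Suppose there is one, and let $t$ be the midpoint of the corresponding interval. For distinct $i,j\in I$,
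\[
|d_{ij}(t)-\pi|\le2|t-t_{ij}|\le\sqrt\delta .
\]
By \eqref{quad}, the points $Y_i=X(\gamma_i(t))$, $i\in I$, satisfy
\[
|Y_i-Y_j|^2\ge4-\delta .
\]
Now \eqref{ball} gives
\[
\frac{q(q-1)}2\,(4-\delta)\le q^2(2-\delta),
\]
that is, $q\delta\le4-\delta$. This contradicts $q>4/\delta-1$, and the claim follows.

By Ramsey's theorem with its standard bound \cite{GRS}, every coloring of the pairs of an $L^{Lq}$-element set with $L\ge2$ colors has a monochromatic subset of $q$ elements. Therefore
\[
k<L^{Lq}\le\Big(\frac3{\sqrt\delta}\Big)^{12\delta^{-3/2}}=\exp\Big(6\,\delta^{-3/2}\log\frac9\delta\Big).
\]
This proves \eqref{catbound}. The right-hand side decreases in $\delta$, so the category is bounded on $\{\kappa(X)\le\kappa\}$ for each $\kappa<\sqrt2$. For $\kappa\ge\sqrt2$ it is not, since $\kappa_k<\sqrt2$ and $\cat\mathbb{RP}^k=k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymp}]
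Let $X:M\to\mathbb{B}^N$ be an immersion and put $\delta=2-\kappa(X)^2$. Since $\log\log k\ge1$, there is nothing to prove if $\delta\le(\log k)^{-2/3}$. Otherwise
\[
\log\frac9\delta\le\log9+\frac23\log\log k\le3\log\log k ,
\]
and \eqref{catbound} gives $\delta^{3/2}\le18\log\log k/\log k$. This is the first assertion. The second follows from it and from $\mathcal{C}(\mathbb{FP}^k)\le\kappa_k<\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{secgap}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $a=k+1$. We multiply $X$ by $\kappa_k$, so that it is normalized and
\[
|X|^2\le\kappa_k^2=2-\frac2a .
\]
Since $\kappa_k^2(2+1/k)=4-2/a$, the assumption \eqref{neck} becomes
\begin{equation}\label{neck2}
|X(x)-X(y)|^2\ge4-\frac2a\qquad\text{whenever}\quad d(x,y)>\pi .
\end{equation}

Let $\gamma$ be any unit speed geodesic, and put $y_0=\gamma(0)$ and $y_1=\gamma(\pi)$. By Lemma \ref{injlem}, $d(y_0,y_1)=\pi$. Let $y_0,\dots,y_l$ be the sequence given by Theorem \ref{contact}, and write $Y_i=X(y_i)$ and $s=l+1\ge a$.

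If $d(y_i,y_j)=\pi$, then $|Y_i-Y_j|^2\ge4$ by \eqref{quad}. By (ii), the number of the remaining pairs is at most
\[
\frac{s(s-1)}2-\frac{a(a-1)}2=\frac{(s-a)(s+a-1)}2 ,
\]
and by (i) each of them satisfies the inequality in \eqref{neck2}. Together with \eqref{ball}, this gives
\begin{equation}\label{two}
2s(s-1)-\frac{(s-a)(s+a-1)}{a}\le\sum_{i<j}|Y_i-Y_j|^2\le2s^2-\frac{2s^2}a .
\end{equation}
The left end minus the right end is equal to
\[
\frac{2s(s-a)-(s-a)(s+a-1)}{a}=\frac{(s-a)(s-a+1)}{a}.
\]
Since this is nonpositive and $s\ge a$, we conclude that $s=a$ and that equality holds throughout \eqref{two}. Hence all the pairs are at intrinsic distance $\pi$, and $|Y_i-Y_j|^2=4$ for each of them. In particular,
\[
|X(\gamma(\pi))-X(\gamma(0))|^2=4 .
\]
By Lemma \ref{grad}, $X\circ\gamma|_{[0,\pi]}$ is half of a unit circle.

This holds for every geodesic arc of length $\pi$, so $X$ takes every geodesic to a unit circle. By Theorem \ref{circles}, $X$ is a Riemannian covering of a round sphere or of a rescaled Veronese submanifold $\mathbb{FP}^j$, $j\ge2$. Since $\cat M\ge2$, the manifold $M$ is not a sphere. The only nontrivial connected covering of these spaces is $S^j\to\mathbb{RP}^j$. So $X$ is an embedding onto $\mathbb{FP}^j$, and
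\[
j=\cat M\ge k .
\]
On the other hand, when the geodesics of the Veronese submanifold $\mathbb{FP}^j$ are unit circles, it lies in no ball of radius less than $\kappa_j$. Thus $\kappa_j\le\kappa_k$, and $j=k$. Scaling back gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
We check that each condition implies \eqref{neck}.

(a) Rescale as above. If $d(x,y)>\pi$, then $0<d(x,y)-\pi\le\varepsilon_k$. So \eqref{quad} gives
\[
|X(x)-X(y)|^2\ge4-\varepsilon_k^2=4-\frac2a ,
\]
which is \eqref{neck2}.

(b) Put $\tau=\frac12\sqrt{2+1/k}$, and note that $\tau<1/\kappa_k$. By \cite{BLW}, two points of a closed set of reach at least $\tau$, at Euclidean distance $\rho<2\tau$, are joined within the set by a path of length at most $2\tau\arcsin(\rho/2\tau)$. Hence $|X(x)-X(y)|^2<2+1/k$ implies $d(x,y)<\pi\tau<\pi/\kappa_k$.

(c) By the theorem of Grove and Shiohama \cite{GS}, a closed manifold with sectional curvature at least $\sigma>0$ and diameter greater than $\pi/(2\sqrt\sigma)$ is homeomorphic to a sphere. Since $\cat M\ge2$, condition (c) implies (a).
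\end{proof}

\end{document}
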